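\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\title{Abelian and Tauberian theorems for iterates of an inner function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $F=\sum a_nf^n$ be a series of iterates of an inner function $f$ that fixes the origin and is not a rotation. We prove that, whatever $f$ is, if $a_n\to0$ then the series converges at every point of the unit circle where $F$ has a finite radial limit. If $f$ is a one-component inner function, no condition on the coefficients is needed and the converse holds too, so the theorems of Abel and of Hardy and Littlewood extend to this setting. We construct inner functions for which each of these two theorems fails. We also determine when $F$ has boundary values on a set of positive measure, when it extends analytically across an arc, and when it is H\"older continuous. This solves four problems of Nicolau.
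\end{abstract}

\section{Introduction}

A holomorphic map of the unit disc $\D$ into itself is called inner when its radial limits are unimodular almost everywhere. Throughout the paper $f$ is an inner function that fixes the origin and is not a rotation, $f^n$ is its $n$-th iterate, and $\{a_n\}$ is a sequence of complex numbers such that
\begin{equation}\label{F}
F=\sum_{n=1}^\infty a_nf^n
\end{equation}
converges uniformly on compact subsets of $\D$. For $f(z)=z^d$ this is a power series with Hadamard gaps. Nicolau \cite{Ni} showed that several theorems on gap series survive for arbitrary $f$. For instance, \eqref{F} converges almost everywhere on $\T$ exactly when $\sum|a_n|^2<\infty$, and $F$ is bounded exactly when $\sum|a_n|<\infty$. He ended with six problems, each asking for the counterpart of a classical gap theorem.

Later work has dealt with limit laws for the partial sums (\cite{NS}, \cite{CFLQ}, \cite{KT}) and, for finite Blaschke products, with the values taken by the series (\cite{DN}, \cite{KS}). Here we solve the four problems that are not about value distribution, namely Problems 1, 2, 5 and 6 of \cite{Ni}. As far as we know, the only earlier result on them is a version of Abel's Theorem for finite Blaschke products in \cite{DN}.

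Abel's Theorem says that a power series has a non-tangential limit at every boundary point where it converges. The converse needs a Tauberian condition in general, but the High Indices Theorem of Hardy and Littlewood (\cite{HL}) says that for series with Hadamard gaps it needs none. Problems 5 and 6 ask whether these two theorems hold for \eqref{F}. Write $S_N=\sum_{n\le N}a_nf^n$. We say that \eqref{F} converges at $\xi\in\T$ if all the radial limits $f^n(\xi)=\lim_{r\to1}f^n(r\xi)$ exist and $S_N(\xi)$ converges. Our first result holds for every inner function and at every point.

\begin{theorem}\label{thmA}
Let $\{a_n\}$ be bounded, with infinitely many non-zero terms. Assume that $F$ has a finite radial limit $L$ at $\xi\in\T$. Then all the limits $f^n(\xi)$ exist and
$$
\limsup_{N\to\infty}|S_N(\xi)-L|\le C\limsup_{n\to\infty}|a_n|,
$$
where $C$ depends only on $f$. In particular, if $a_n\to0$ then \eqref{F} converges at $\xi$ to $L$.
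\end{theorem}

The difficulty is that $f$ may be singular at each point of the orbit of $\xi$, and the images of the radius may be arbitrarily tangential. So no distortion theorem is available. The substitute is Lemma~\ref{expand}, which says that iteration expands every small curve landing on the circle at a uniform exponential rate.

We call $f$ a \emph{one-component} inner function if there is $0<r_1<1$ such that $f$ is a covering map over the annulus $\{r_1<|\zeta|<1\}$. This is equivalent to the usual definition, that some sublevel set of $|f|$ is connected (see \cite{Co} and \cite[Theorem 7.2]{IU}). The class contains all finite Blaschke products and many functions of infinite degree. For it both classical theorems hold in full.

\begin{theorem}\label{thmB}
Let $f$ be a one-component inner function and let infinitely many $a_n$ be non-zero. For $\xi\in\T$ and $L\in\mathbb{C}$ the following conditions are equivalent:
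\begin{enumerate}
\item[(a)] $F$ has radial limit $L$ at $\xi$.
\item[(b)] $F$ has non-tangential limit $L$ at $\xi$.
\item[(c)] The series \eqref{F} converges at $\xi$ to $L$.
\end{enumerate}
\end{theorem}

No growth condition is imposed on the coefficients. Outside the one-component class, both theorems can fail.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item[(a)] There exist $f$ and $\xi\in\T$ such that every iterate is analytic at $\xi$ and $\sum f^n(\xi)/n$ converges, while $F=\sum f^n/n$ is unbounded on the radius ending at $\xi$.
\item[(b)] There exists $f$, analytic across $\T\setminus\{1\}$, such that $f^n(1)=1$ for all $n$ and $F=\sum(-1)^nf^n$ has non-tangential limit $-1/2$ at the point $1$.
\end{enumerate}
\end{theorem}

Thus Problems 5 and 6 have a positive answer for one-component inner functions and a negative one in general. Part (b) also shows that in the last assertion of Theorem~\ref{thmA} the condition $a_n\to0$ cannot be relaxed to boundedness. The classical hierarchy is therefore reversed: when $a_n\to0$, it is the Tauberian implication that always holds and the Abelian one that can fail. The failure of the High Indices Theorem is confined to a set of measure zero, by the following extension of a theorem of Zygmund on lacunary series (\cite[Chapter V]{Zy}).

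\begin{theorem}\label{thmD}
If $F$ has finite non-tangential limits on a set of positive measure, then $\sum|a_n|^2<\infty$.
\end{theorem}

By \cite[Corollary 1.3]{Ni}, $F$ then belongs to $\operatorname{BMOA}$ and the series converges almost everywhere to its boundary values. Our last two results answer Problems 1 and 2. The first one says that monomials are the only inner functions with a non-trivial continuable series.

\begin{theorem}\label{thmE}
Let $\{a_n\}$ be not identically zero. Then $F$ extends analytically across an open arc $I\subset\T$ if and only if one of the following conditions holds:
\begin{enumerate}
\item[(a)] There is $n_0$ such that $a_n=0$ for $n>n_0$, and $f^n$ extends analytically across $I$ for $n\le n_0$.
\item[(b)] $f(z)=cz^d$ and $\limsup|a_n|^{1/d^n}<1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmF}
Let $f$ be a finite Blaschke product and $0<\alpha<1$. Then $F\in\operatorname{Lip}_\alpha(\overline\D)$ if and only if $\sup_n|a_n|\,\|(f^n)'\|_\infty^\alpha<\infty$.
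\end{theorem}

Section~\ref{s2} treats arbitrary inner functions and contains the proofs of Theorems~\ref{thmA} and~\ref{thmD}. Theorem~\ref{thmB} is proved in Section~\ref{s3}, the examples are built in Section~\ref{s4}, and Theorems~\ref{thmE} and~\ref{thmF} are proved in Section~\ref{s5}. Some questions are collected in Section~\ref{s6}.

\section{Expansion of curves and Tauberian estimates}\label{s2}

We denote by $m$ the normalized Lebesgue measure on $\T$, by $P(z,\xi)$ the Poisson kernel, and by $\|g\|_\B=\sup_\D(1-|z|^2)|g'(z)|$ the Bloch seminorm. Constants $C,c>0$ and $0<\rho<1$ may change from line to line.

We use three facts from \cite{Ni}. By Lemma 2.1 and Corollary 2.2 there, for each $0<r<1$ there are $C$ and $\rho$ such that
\begin{equation}\label{contr}
1-|z|\le\rho^n(1-|f^n(z)|)\ \text{ if }|f^n(z)|\ge r,\qquad |f^n(z)|\le C\rho^n\ \text{ if }|z|\le r.
\end{equation}
By Theorem 4.3 and Corollary 1.4 there, for any coefficients and any $0<p<\infty$,
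\begin{equation}\label{norms}
\Bigl\|\sum b_nf^n\Bigr\|_\B\le C\sup|b_n|,\qquad \Bigl\|\sum b_nf^n\Bigr\|_p\asymp\Bigl(\sum|b_n|^2\Bigr)^{1/2}.
\end{equation}
Two classical properties of a Bloch function $g$ will also be needed. If $g$ has a radial limit at a point, it has the same non-tangential limit there (\cite{LV}). If $g$ tends uniformly to a constant on a sequence of curves whose diameters are bounded below, then $g$ is constant (\cite{BS} for curves approaching the circle, and the identity theorem otherwise).

Let $f^0$ be the identity and define the tails
$$
G_n=\sum_{k\ge0}a_{n+k}f^k,\qquad n\ge1.
$$
This series converges locally uniformly on $f^n(\D)$. By Frostman's Theorem (\cite[Chapter II]{Ga}), $f^n$ omits a set of zero capacity, so its range contains almost every circle $|\zeta|=r$. Hence the series converges locally uniformly in $\D$. We have $G_n(0)=0$ and
\begin{equation}\label{tails}
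F=S_{n-1}+G_n\circ f^n,\qquad G_n(\zeta)=a_n\zeta+G_{n+1}(f(\zeta)).
\end{equation}
Since $f$ is not an automorphism, there are $\zeta_1\ne\zeta_2$ in $\D$ with $f(\zeta_1)=f(\zeta_2)$. Then
\begin{equation}\label{two}
a_n(\zeta_1-\zeta_2)=G_n(\zeta_1)-G_n(\zeta_2).
\end{equation}
In particular $G_n$ is constant only if $a_k=0$ for all $k\ge n$.

The next lemma is the main tool of this section. It is a relative of L\"owner's Lemma and of the mixing estimate in \cite{Po}.

\begin{lemma}\label{expand}
There are $\delta_0,\rho\in(0,1)$ and $C>0$, depending only on $f$, with the following property. Let $\Gamma\subset\D$ be connected, $\xi\in\overline\Gamma\cap\T$ and $d=\sup_{z\in\Gamma}|z-\xi|$. Assume that $|f^n-\xi'|\le d'$ on $\Gamma$, where $\xi'\in\T$ and $d'\le\delta_0$. Then $d\le C\rho^nd'$.
\end{lemma}

\begin{proof}
We first note that if $v$ is positive and harmonic in $\D$ and $E\subset\D$ is connected, then
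\begin{equation}\label{hall}
v(0)\ge c\,\diam E\;\inf_Ev,
\end{equation}
with $c$ absolute. If $E$ contains a point with $1-|z|\ge\diam E/4$, this is Harnack's inequality. Otherwise the radial projection of $E$ is an arc of length at least $\diam E/2$, and \eqref{hall} is the weak type inequality for the radial maximal function of $v$.

Let $z_0=(1-d/2)\xi$ and $\tau(z)=(z-z_0)/(1-\bar z_0z)$. On $\Gamma$ we have $|1-\bar z_0z|\le3d/2$. Since $\diam\Gamma\ge d$ and $1-|z_0|^2\ge d/2$, it follows that $\diam\tau(\Gamma)\ge2/9$. The function
$$
v(z)=\Re\frac{d'}{d'+1-\overline{\xi'}f^n(z)}
$$
is positive and harmonic in $\D$, and $v\ge1/4$ on $\Gamma$. Applying \eqref{hall} to $v\circ\tau^{-1}$ we get $v(z_0)\ge c$. But $v(z_0)\le d'/(1-|f^n(z_0)|)$, so $1-|f^n(z_0)|\le Cd'$. If $\delta_0$ is small, this gives $|f^n(z_0)|\ge1/2$. Then \eqref{contr} yields $d/2=1-|z_0|\le C\rho^nd'$.
\end{proof}

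We also need a form of the maximum principle for Bloch functions. Estimates of this kind go back to \cite{LV} and \cite{ACP}, and we include a proof of the version we use.

\begin{lemma}\label{bloch}
Let $\Gamma\subset\D$ be a compact curve with $\diam\Gamma\ge\delta$. Then every Bloch function $g$ satisfies
$$|g(0)|\le\sup_\Gamma|g|+C(\delta)\|g\|_\B.$$
\end{lemma}

\begin{proof}
Recall that $|g(z)-g(0)|\le\|g\|_\B\log\frac2{1-|z|}$. This settles the case when $\Gamma$ meets $\{|z|\le1-\delta/4\}$. Otherwise $\Gamma\subset\{|z|>1/2\}$ and the argument varies by at least $\delta/2$ along $\Gamma$. After a rotation, a subarc $\Gamma'$ crosses the sector $\{z\in\D:|\arg z|<\theta\}$, $\theta=\delta/4$, from one side to the other. Let $\Omega$ be the component containing $1/2$ of the sector with $\Gamma'$ removed. Then $\overline\Omega\subset\D$.

Put $\varepsilon=\sup_\Gamma|g|$. We may assume that $A=g(0)$ is real and $A\ge\varepsilon$. Consider the harmonic function
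$$
u(z)=\Re g(z)-A+(A-\varepsilon)\Re z^{\pi/2\theta}-\|g\|_\B\Bigl(\log\frac2{|z-e^{i\theta}|}+\log\frac2{|z-e^{-i\theta}|}\Bigr).
$$
On the sides of the sector $\Re z^{\pi/2\theta}=0$, and $u\le0$ by the growth estimate for $g$. On $\Gamma'$ we have $\Re g\le\varepsilon$, so $u\le0$ there too. Hence $u(1/2)\le0$, which gives $(A-\varepsilon)2^{-\pi/2\theta}\le C\|g\|_\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Write $\gamma_n(r)=f^n(r\xi)$. Assume that $f^k(\xi)$ exists for $k<n$. By \eqref{tails}, $G_n(\gamma_n(r))$ converges as $r\to1$. If $\gamma_n$ had no limit, $G_n$ would tend to a constant on a sequence of curves with diameters bounded below. This is impossible, because $G_n$ is a non-constant Bloch function. So all the limits $\xi_n=f^n(\xi)$ exist.

If $\xi_n\in\D$ for some $n$, then \eqref{tails} gives $L=S_{n-1}(\xi)+G_n(\xi_n)=\sum a_k\xi_k$ and we are done. Assume that $\xi_n\in\T$ for all $n$. The function
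$$d_n(t)=\sup_{t\le r<1}|\gamma_n(r)-\xi_n|$$
is continuous, satisfies $d_n(0)\ge1$ and tends to $0$ as $t\to1$. Pick $t_n$ with $d_n(t_n)=\delta_0$. Since $f^n\to0$ on compact sets, $t_n\to1$. For $k<n$, Lemma~\ref{expand} applied to the curve $\gamma_k([t_n,1))$ and the map $f^{n-k}$ gives $d_k(t_n)\le C\rho^{n-k}$.

Let $g_n=G_n+S_{n-1}(\xi)-L$. For $r\ge t_n$, \eqref{tails} yields
$$
|g_n(\gamma_n(r))|\le|F(r\xi)-L|+\sum_{k<n}|a_k||\gamma_k(r)-\xi_k|\le|F(r\xi)-L|+C\sum_{k<n}|a_k|\rho^{n-k}.
$$
The curve $\gamma_n([t_n,1))$ has a compact subarc of diameter at least $\delta_0/2$, and $g_n(0)=S_{n-1}(\xi)-L$. By Lemma~\ref{bloch} and \eqref{norms},
$$
|S_{n-1}(\xi)-L|\le\sup_{r\ge t_n}|F(r\xi)-L|+C\sum_{k<n}|a_k|\rho^{n-k}+C\sup_{k\ge n}|a_k|.
$$
Letting $n\to\infty$ we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
For $g$ holomorphic in $\D$, let $A(g)$ be the set where $g$ has a finite non-tangential limit $g^*$. Let $W_t$ be Brownian motion started at $0$ and let $\tau$ be its exit time from $\D$. Almost surely, $g(W_t)$ has a finite limit as $t\to\tau$ if and only if $W_\tau\in A(g)$, and then the limit is $g^*(W_\tau)$. See \cite{BD} and \cite[Chapter 4]{Du}.

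Since $f^n$ is inner, $f^n(W_t)$ is a time changed Brownian motion run until it leaves $\D$. So \eqref{tails} shows that $A(F)=(f^n)^{-1}(A(G_n))$ up to a null set, for every $n$. The boundary map of $f$ is exact (\cite{Ne}), hence $m(A(F))=1$. Moreover $F^*=S_{n-1}+G_n^*\circ f^n$ almost everywhere.

Let $\sigma_n^2=\sum_{k<n}|a_k|^2$. Let $\xi,\xi'$ be random points with law $m$ which satisfy $f^n(\xi)=f^n(\xi')$ and are conditionally independent given this common value. Put
$$
Z_n=S_{n-1}(\xi)-S_{n-1}(\xi')=F^*(\xi)-F^*(\xi').
$$
Testing against the powers of $f^n$ shows that $\mathbb{E}[f^k\,|\,f^n]=\overline{f'(0)}^{\,n-k}f^n$ for $k<n$. Thus $\mathbb{E}[S_{n-1}\,|\,f^n]=\beta_nf^n$ for some number $\beta_n$, and \eqref{norms} gives
$$
\mathbb{E}|Z_n|^2=2\|S_{n-1}-\beta_nf^n\|_2^2\ge c\sigma_n^2,\qquad\mathbb{E}|Z_n|^4\le16\|S_{n-1}\|_4^4\le C\sigma_n^4.
$$
By the Paley--Zygmund inequality, $|Z_n|\ge c\sigma_n$ with probability at least $c$. On the other hand, the probability that $|Z_n|>2M$ is at most $2m\{|F^*|>M\}$, which is small for large $M$, uniformly in $n$. Therefore $\sigma_n$ is bounded.
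\end{proof}

\section{The High Indices Theorem}\label{s3}

We begin with two lemmas valid for every $f$. The first one recovers a tail from the mean oscillation of the whole sum.

\begin{lemma}\label{test}
Let $H$ be bounded and holomorphic in $\D$ with $H(0)=0$, and let $g=\sum_{n=0}^{k-1}c_nf^n+H\circ f^k$. If $f^k(z)=w$, then
$$
(1-|w|^2)\Bigl|\Bigl(\frac{H(\zeta)}\zeta\Bigr)'(w)\Bigr|\le\int_{\T}|g(\xi)-g(z)|P(z,\xi)\,dm(\xi).
$$
\end{lemma}

\begin{proof}
Let $b(\zeta)=(\zeta-w)/(1-\bar w\zeta)$ and consider the inner function $\Psi=f^k\cdot(b\circ f^k)$. For $0\le n<k$, the functions $\Psi$ and $\Psi/f^n$ are bounded and holomorphic and vanish at $z$. Hence the constants and $f^0,\dots,f^{k-1}$ are orthogonal to $\Psi$ with respect to $P(z,\cdot)\,dm$. The map $f^k$ carries this measure to $P(w,\cdot)\,dm$. Therefore
$$
\int_{\T}(g-g(z))\overline\Psi\,P(z,\cdot)\,dm=\int_{\T}\frac{H(\zeta)}\zeta\,\overline{b(\zeta)}\,P(w,\zeta)\,dm(\zeta)=(1-|w|^2)\Bigl(\frac{H(\zeta)}\zeta\Bigr)'(w).\qedhere
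$$
\end{proof}

The second one excludes very fast growth of the tails. When $f'(0)=0$ it uses the method of the maximal term, which is classical for gap series (compare \cite{Bi}).

\begin{lemma}\label{growth}
Assume that $f^n(\xi)\in\T$ for all $n$ and that $F$ is bounded on the radius ending at $\xi$. Then for each $R<1$ there are $C,K\ge1$ such that $|G_n(\zeta)|\le CK^n$ for $|\zeta|\le R$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda=f'(0)\ne0$. Differentiating \eqref{F} at the origin shows that $\sum a_n\lambda^n$ converges. So $a_n$ and $\sum_ka_{n+k}\lambda^k$ are both $O(|\lambda|^{-n})$. If $\kappa$ is the K\"onigs function of $f$, then $f^k=\lambda^k\kappa+O(|\lambda|^{2k})$ on $\{|\zeta|\le R\}$. The estimate follows with $K=1/|\lambda|$.

Suppose now that $f$ has a zero of order $d\ge2$ at the origin. Let $\beta$ be a B\"ottcher coordinate, so that $\beta\circ f=\beta^d$ near $0$ (see \cite{Mi}). Fix $x_0$ large. For $x\in J=[x_0,x_0+1]$, the curve $C_x=\{|\beta|=e^{-x}\}$ surrounds the origin and $|f^k|\asymp e^{-xd^k}$ on it. The curve $r\mapsto f^n(r\xi)$ crosses every $C_x$, and on this curve
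$$
|G_n|\le A_n:=\sup_r|F(r\xi)|+\sum_{k<n}|a_k|.
$$
Fix $n$. Let $\mu(x)=\max_k|a_{n+k}|e^{-xd^k}$ and let $J_k$ be the subinterval of $J$ on which the maximum is attained at $k$. We claim that
\begin{equation}\label{maxterm}
\mu(x_0+1)\le CA_{n+k_0},
\end{equation}
where $k_0$ and $C$ depend only on $f$.

This is clear if $J_k\ne\emptyset$ for some $k<k_0$, or if $\mu=0$. Otherwise, taking $k_0$ so large that $\sum_{k\ge k_0}d^{-k/2}<1$, we find $k\ge k_0$ with $|J_k|\ge d^{-k/2}$. Let $x$ be the midpoint of $J_k$. Comparing with the endpoints of $J_k$, we see that
$$|a_{n+j}|e^{-xd^j}\le\mu(x)\exp\bigl(-|d^j-d^k|d^{-k/2}/2\bigr),\qquad j\ne k.$$
The sum over $j\ne k$ of the last exponentials tends to $0$ as $k\to\infty$. So if $k_0$ is large, the $k$-th term of $G_n$ dominates the rest and $|G_n|\ge c\mu(x)$ on $C_x$. Hence $\mu(x_0+1)\le\mu(x)\le CA_n$, and \eqref{maxterm} is proved.

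By \eqref{maxterm}, $|a_{n+k_0}|\le CA_{n+k_0}$ for all $n$. Thus $A_n$, and with it $a_n$, grows at most exponentially. Since $f^k$ decays doubly exponentially on $\{|\zeta|\le R\}$, the lemma follows.
\end{proof}

In the rest of the section $f$ is a covering map over $\mathcal{A}=\{e^{-h}<|\zeta|<1\}$. Schwarz's Lemma gives $f^{-1}(\mathcal{A})\subset\mathcal{A}$, so the same is true of each iterate. Let $\mathcal{S}=\{-h<\Re s<0\}$. A \emph{branch of order $n$} is a holomorphic map $\Phi\colon\mathcal{S}\to\mathcal{S}$ such that $f^n(e^{\Phi(s)})=e^s$. Whenever $f^n(z)=e^s\in\mathcal{A}$, there is such a branch with $e^{\Phi(s)}=z$.

\begin{lemma}\label{branch}
Every branch $\Phi$ of order $n$ extends holomorphically to $\{|\Re s|<h\}$ and preserves the imaginary axis. Moreover:
\begin{enumerate}
\item[(a)] $|\Phi'(s)|\le C\rho^n$ if $|\Re s|\le h/2$.
\item[(b)] If $\Re s_0=0$, then $\Phi'(s_0)>0$, and $|\Phi'(s)|\le C\Phi'(s_0)$ when $|\Re s|\le h/2$ and $|\Im(s-s_0)|\le\pi$.
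\item[(c)] There is $r_2<1$ such that if $|f^n(r\xi)|\ge r_2$ for some $r<1$, then $f^n$ is analytic at $\xi$ and $|f^n(\xi)-f^n(r\xi)|\le C(1-|f^n(r\xi)|)$.
\end{enumerate}
The constants depend only on $f$.
\end{lemma}

\begin{proof}
By \eqref{contr}, $0<-\Re\Phi(s)\le C\rho^n|\Re s|$ in $\mathcal{S}$. So $\Phi$ extends by reflection, and (a) is the gradient estimate for $\Re\Phi$. The positive harmonic function $-\Re\Phi$ vanishes on the imaginary axis and has normal derivative $\Phi'(s_0)$ at $s_0$. Hence (b) follows from the boundary Harnack inequality.

To prove (c), write $f^n(r\xi)=e^{s_0-y}$ with $\Re s_0=0$, and take a branch with $e^{\Phi(s_0-y)}=r\xi$. Let $A=\Phi'(s_0)$. If $y$ is small enough, (b) and Cauchy's estimate give $|\Phi'(s)-A|\le A/2$ for $|s-s_0|\le4y$. Then $|\Phi(s_0-y)-\Phi(s_0)|\le2Ay$, while the image of the segment $s_0+i[-4y,4y]$ contains $\Phi(s_0)+i[-2Ay,2Ay]$. So there is a point $s_1$ in that segment with $e^{\Phi(s_1)}=\xi$. Since $\Phi'(s_1)>0$, the function $f^n$ is analytic at $\xi$ and $f^n(\xi)=e^{s_1}$. This gives (c).
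\end{proof}

The next lemma is the main step in the proof of Theorem~\ref{thmB}. If the coefficients did not tend to zero, a rescaled limit of the tails would be too smooth to be compatible with Lemma~\ref{test}.

\begin{lemma}\label{zero}
Assume that $f^n(\xi)\in\T$ for all $n$ and that $F$ has a finite radial limit at $\xi$. Then $a_n\to0$.
\end{lemma}

\begin{proof}
Fix $R<1$ with $|\zeta_1|,|\zeta_2|\le R$ and let $B_n=\max_{|\zeta|\le R}|G_n(\zeta)|$. By \eqref{two}, $|a_n|\le CB_n$, and by Lemma~\ref{growth}, $B_n\le CK^n$. Suppose that $B_n$ does not tend to $0$. Then there are infinitely many $N$ such that
\begin{equation}\label{peak}
B_N\ge c,\qquad B_n\le CB_N\ \ (n\le N),\qquad B_{N+k}\le C(2K)^kB_N\ \ (k\ge0).
\end{equation}
This is obvious if $\{B_n\}$ is bounded. If it is not, take a large $n_1$ with $B_{n_1}=\max_{n\le n_1}B_n$, and let $N$ maximize $(2K)^{-n}B_n$ over $n\ge n_1$.

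Each compact subset of $\D$ is mapped into $\{|\zeta|\le R\}$ by some iterate. So \eqref{tails} and \eqref{peak} show that, for each $j\ge0$, the functions $G_{N-j}/B_N$ are locally uniformly bounded. Along a subsequence we have $G_{N-j}/B_N\to H_j$ and $a_{N-j}/B_N\to c_j$ for all $j$. The limits satisfy $H_j(0)=0$ and
\begin{equation}\label{chain}
\max_{|\zeta|\le R}|H_0(\zeta)|=1,\qquad H_j(\zeta)=c_j\zeta+H_{j-1}(f(\zeta)),\quad j\ge1.
\end{equation}

We claim that $|H_j'|\le C$ in $\D$, with $C$ independent of $j$. Fix $j$ and write $n=N-j$. The curve $\gamma_n(r)=f^n(r\xi)$ goes from $0$ to $\T$. So it has a subarc of the form $\exp(\Sigma_N)$, where $\Sigma_N$ is a curve of diameter at least $c$ lying in a fixed compact subset of $\mathcal{S}'=\{-h/2<\Re s<0\}$. The values of $r$ on this subarc tend to $1$ as $N\to\infty$.

For $1\le i<n$, let $\Phi_i$ be the branch of order $i$ for which $\gamma_{n-i}=e^{\Phi_i}$ along $\Sigma_N$, and set
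$$
Q_N(s)=\frac1{B_N}\sum_{i=1}^{n-1}a_{n-i}e^{\Phi_i(s)}.
$$
By \eqref{peak} and Lemma~\ref{branch}(a), $|Q_N'|\le C$ in $\mathcal{S}'$. On $\Sigma_N$ we have
$$G_n(e^s)/B_N+Q_N(s)=F(r\xi)/B_N,$$
and the oscillation of the right hand side on $\Sigma_N$ tends to $0$. Passing to a further subsequence, $Q_N$ converges, up to additive constants, to a function $Q$ with $|Q'|\le C$, and $\Sigma_N$ converges to a non-degenerate continuum. The function $H_j(e^s)+Q(s)$ is constant on that continuum, hence in all of $\mathcal{S}'$. So $|H_j'|\le C$ near $\T$, and the claim follows from the maximum principle.

Given $w\in\mathcal{A}$ and $j\ge1$, pick $z$ with $f^j(z)=w$. By \eqref{chain}, Lemma~\ref{test} applies with $g=H_j$ and $H=H_0$. Together with the claim and \eqref{contr}, it gives
$$
(1-|w|^2)\Bigl|\Bigl(\frac{H_0(\zeta)}\zeta\Bigr)'(w)\Bigr|\le C\int_{\T}|\xi-z|P(z,\xi)\,dm(\xi)\le C(1-|z|^2)^{1/2}\le C\rho^{j/2}.
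$$
Letting $j\to\infty$, we find that $H_0(\zeta)=b\zeta$ for some constant $b$. The same argument shows that $H_1$ is linear. Since $H_1(\zeta)=c_1\zeta+bf(\zeta)$ and $f$ is not linear, $b=0$. This contradicts \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose first that some iterate is not analytic at $\xi$, and let $f^n$ be the first one. By Lemma~\ref{branch}(c), $|f^n(r\xi)|<r_2$ for all $r$. Each of the three conditions implies that $f^n(r\xi)$ has a limit $w\in\D$. For (c) this is part of the definition. Under (a) or (b), the non-constant function $G_n$ is constant on the cluster set of $f^n(r\xi)$, which is connected, compact and contained in $\D$. By Lindel\"of's Theorem and \eqref{tails}, $F$ then has non-tangential limit $S_{n-1}(\xi)+G_n(w)=\sum a_kf^k(\xi)$. So the three conditions are equivalent in this case.

Suppose now that all iterates are analytic at $\xi$, so that $f^n(\xi)\in\T$. If (a) holds, then $a_n\to0$ by Lemma~\ref{zero}. Hence $F$ is a Bloch function and (b) holds, and Theorem~\ref{thmA} gives (c). Clearly (b) implies (a).

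Finally assume (c), so that $a_n\to0$. Let $N=N(r)$ be the first index with $|f^N(r\xi)|<r_2$. Then $N(r)\to\infty$ as $r\to1$. By Lemma~\ref{branch}(c) and \eqref{contr},
$$
|F(r\xi)-S_{N-1}(\xi)|\le C\sum_{n\ge1}|a_n|\rho^{|n-N|},
$$
and (a) follows.
\end{proof}

\section{Two examples}\label{s4}

In the first example, the orbit of $\xi$ alternates between neighbourhoods of $i$ and $-i$. The orbits of certain points in a Stolz angle at $\xi$ follow it for a while, and then jump next to a boundary fixed point, where they stay for a very long time.

\begin{proof}[Proof of Theorem~\ref{thmC}(a)]
We work in the upper half-plane. Let $K$ be a large constant and, for $n\ge1$, put
$$
p_n=1+2^{-n},\qquad\varepsilon_n=16^{-n},\qquad Y_n=K2^{n^4},\qquad\delta_n=\varepsilon_n/Y_n.
$$
Let $\nu$ be the measure with mass $\varepsilon_n$ at each of the four points $\pm p_n\pm\delta_n$. Define
$$
T(w)=\alpha w+\int\frac{d\nu(x)}{x-w},\qquad\alpha=1-\int\frac{d\nu(x)}{1+x^2}\ge\frac12.
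$$
Then $T$ is odd, maps the upper half-plane into itself, has real boundary values almost everywhere and fixes $i$. For $y\ge1$,
\begin{equation}\label{axis}
\frac{T(iy)}i=\alpha y+\int\frac{y\,d\nu(x)}{x^2+y^2}\ge\alpha y+\frac{1-\alpha}y\ge\max\{1,y/2\}.
\end{equation}
Let $M(w)=(w-i)/(w+i)$ and $f=M\circ T\circ M^{-1}$. This is an inner function that fixes $0$ and is not a rotation.

Separating the two poles next to $p_n$, we get
\begin{equation}\label{local}
\Bigl|T(p_n+s)-\frac{2\varepsilon_ns}{\delta_n^2-s^2}\Bigr|\le C_0,\qquad|s|\le2^{-n-2},
\end{equation}
where $C_0$ is an absolute constant. With $s=\delta_nt/2Y_n$, the fraction equals $t/(1-t^2/4Y_n^2)$. Take $K$ large and apply Rouch\'e's Theorem on the circle $|t|=C_0+6$. Using also that $T$ is odd, we obtain univalent branches
$$\Psi_n\colon D(0,4)\to D\bigl((-1)^np_n,\delta_n/2\bigr)\subset D(0,2)$$
of $T^{-1}$. They are real on the real axis and have positive derivative there.

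Pick a point $x$ in the intersection of the nested intervals $\Psi_1\circ\dots\circ\Psi_n([-2,2])$, and let $\xi=M(x)$. The point $x_n=T^{n-1}(x)$ lies within $\delta_n/2$ of $(-1)^np_n$. Hence every $f^n$ is analytic at $\xi$ and $f^n(\xi)=(-1)^ni+O(2^{-n})$. In particular $\sum f^n(\xi)/n$ converges.

Now let $w_n=\Psi_1\circ\dots\circ\Psi_{n-1}((-1)^np_n+i\delta_n)$. The composition is univalent and bounded by $2$ in $D(0,4)$, and it sends $x_n$ to $x$. By Koebe's Distortion Theorem, $w_n$ tends to $x$ non-tangentially. By \eqref{local} and symmetry, $T^n(w_n)=iY_n+O(1)$. Put $z_n=M(w_n)$. Then $f^n(z_n)$ is at bounded hyperbolic distance from $M(iY_n)$, and the functions $G_n$ have uniformly bounded Bloch seminorms. Therefore
$$
\Re F(z_n)\ge-\sum_{k<n}\frac1k+\sum_{k\ge0}\frac{f^k(M(iY_n))}{n+k}-C.
$$
By \eqref{axis}, all the numbers $f^k(M(iY_n))$ are non-negative, and they are at least $1/2$ for $k\le n^4$. So $\Re F(z_n)\ge\frac12\log n-C$. The points $z_n$ are at bounded hyperbolic distance from the radius ending at $\xi$, and $F$ is a Bloch function. Hence $F$ is unbounded on that radius.
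\end{proof}

The second example starts from an explicit identity. The map $f_0(z)=1-\sqrt{1-z^2}$ sends $\D$ into itself, and $G_0(z)=z-z^2/2$ satisfies $G_0(z)+G_0(f_0(z))=z$. Hence $\sum_{n\ge0}(-1)^nf_0^n=G_0$, which is continuous at $1$. But $f_0$ is not inner, and replacing it by a nearby inner function destroys the identity. We restore the identity by means of a fixed point theorem.

Consider the domains
$$
V=\{v\in\mathbb{C}:|v-1|<1+|v|/4\},\qquad U=\{1-\sqrt v:v\in V\}.
$$
In polar coordinates, $V$ is given by $0<|v|<\frac{32}{15}(\cos\arg v+\frac14)$. So for $z\in U$ we have $\cos\arg(1-z)\ge\sqrt{3/8}$ and $|1-z|<\sqrt{8/3}\,\cos\arg(1-z)$. Thus $U\subset\D$, and $|1-z|\le C(1-|z|)$ in $U$. Note that $U$ contains $[0,1)$. Let $\mathcal{M}$ be the set of holomorphic self-maps of $\D$ fixing $0$, with the topology of locally uniform convergence.

\begin{lemma}\label{approx}
For each small $\delta>0$ there is a continuous map $I_\delta\colon\mathcal{M}\to\mathcal{M}$ such that $I_\delta\varphi$ is inner, is analytic across $\T\setminus\{1\}$, and satisfies
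$$
|I_\delta\varphi(z)-\varphi(z)|\le C\delta^2|1-z|\,|1-\varphi(z)|^2,\qquad z\in U,
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $w=i(1+z)/(1-z)$. The Herglotz formula
$$
i\,\frac{1+\varphi(z)}{1-\varphi(z)}=\int\frac{1+xw}{x-w}\,d\sigma(x)
$$
is a homeomorphism between $\mathcal{M}$ and the probability measures $\sigma$ on $\mathbb{R}\cup\{\infty\}$. For a continuous function $\psi$ on $\mathbb{R}\cup\{\infty\}$, let $\psi_\delta$ be its piecewise linear interpolant at the points of $\delta\mathbb{Z}$. Define $\sigma_\delta$ by $\int\psi\,d\sigma_\delta=\int\psi_\delta\,d\sigma$. This is a probability measure carried by $\delta\mathbb{Z}\cup\{\infty\}$, and it depends continuously on $\sigma$. The corresponding function $g=I_\delta\varphi$ is inner and analytic across $\T\setminus\{1\}$.

The second derivative of the kernel with respect to $x$ is $2(1+w^2)/(x-w)^3$. For $z\in U$ we have $\Im w\ge c/|1-z|$ and $|w|\le2/|1-z|$, so this derivative is bounded by $C|1-z|$. Hence
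$$
\frac{2|g(z)-\varphi(z)|}{|1-g(z)||1-\varphi(z)|}=\Bigl|\frac{1+g(z)}{1-g(z)}-\frac{1+\varphi(z)}{1-\varphi(z)}\Bigr|\le C\delta^2|1-z|.
$$
For small $\delta$ this implies $|1-g(z)|\le2|1-\varphi(z)|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(b)]
Let $\mathcal{K}$ be the set of holomorphic functions $k$ on $V$ such that $k(1)=0$ and $|k(v)|\le|v|^{5/4}/100$. It is convex, and compact for locally uniform convergence.

Let $k\in\mathcal{K}$ and $|s-1|<1$. The closed disc $\{|v-s|\le|s|/6\}$ is contained in $V$, and $|k|\le|s|/50$ on it. By Cauchy's estimate, $|k'|\le1$ on $\{|v-s|\le|s|/12\}$. By Rouch\'e's Theorem, the equation
$$v+k(v)=s$$
has a unique solution $v_k(s)$ in the first disc, and $|v_k(s)-s|\le|s|/50$. This solution is holomorphic in $s$ and continuous in $k$, and $v_k(1)=1$. Therefore
$$
\varphi_k(z)=1-\sqrt{v_k(1-z^2)},\qquad z\in\D,
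$$
maps $\D$ into $U$ and belongs to $\mathcal{M}$. Let $f_k=I_\delta\varphi_k$.

Take $z\in U$ and $s=1-z^2$. Since $|1-\varphi_k(z)|^2\le2|s|$, Lemma~\ref{approx} gives
\begin{equation}\label{close}
|(1-f_k(z))^2-v_k(s)|\le C\delta^2|1-z|\,|s|^{3/2}\le C\delta^2|1-z|^{5/2}.
\end{equation}
For small $\delta$, the first inequality shows that
\begin{equation}\label{inside}
|(1-f_k(z))^2-s|\le|s|/12.
\end{equation}
In particular $f_k(U)\subset U$. We can then define a holomorphic function $\mathcal{T}k$ on $V$ by
$$
(\mathcal{T}k)\bigl((1-z)^2\bigr)=1-z^2-(1-f_k(z))^2-k\bigl((1-f_k(z))^2\bigr),\qquad z\in U.
$$
It vanishes at $1$. Since $1-z^2=v_k(s)+k(v_k(s))$, the bound on $k'$ and \eqref{close} give $|\mathcal{T}k(v)|\le C\delta^2|v|^{5/4}$. So, for small $\delta$, $\mathcal{T}$ is a continuous map of $\mathcal{K}$ into itself. By the Schauder--Tychonoff Theorem it has a fixed point $k$.

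Let $f=f_k$, which is inner. By \eqref{inside}, $|1-f(z)|^2\asymp|1-z^2|$ in $U$. Hence $f$ is not a rotation, and $f(z)\to1$ as $z\to1$ in $U$. As $f(U)\subset U$, we get $f^n(1)=1$ for all $n$. Put
$$
G(z)=\tfrac12\Bigl(1-(1-z)^2-k\bigl((1-z)^2\bigr)\Bigr),\qquad z\in U.
$$
The equation $\mathcal{T}k=k$ says exactly that $G(z)+G(f(z))=z$ in $U$. Since $G(0)=0$ and $f^n\to0$, iteration gives $G=\sum_{n\ge0}(-1)^nf^n$ in $U$. Therefore $F(r)=G(r)-r\to-1/2$ as $r\to1$. By \eqref{norms}, $F$ is a Bloch function, so this is also its non-tangential limit.
\end{proof}

\section{Analytic continuation and smoothness}\label{s5}

The first step of the next proof is the cluster set argument used in \cite[Theorem 4.1]{Ni}.

\begin{proof}[Proof of Theorem~\ref{thmE}]
Both conditions are clearly sufficient. Assume that $F$ extends across $I$. Suppose that $f^k$ extends across $I$ for $k<n$, but $f^n$ has a singular point $\xi\in I$. The cluster set of $f^n$ at $\xi$ is $\overline\D$ (\cite[Chapter II]{Ga}), while $G_n\circ f^n=F-S_{n-1}$ is continuous at $\xi$. So $G_n$ is constant, $a_k=0$ for $k\ge n$, and (a) holds.

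We may therefore assume that all iterates extend across $I$ and that infinitely many $a_n$ are non-zero. By \eqref{contr}, $|(f^n)'|\ge\rho^{-n}$ on $I$. Hence $f^n(I)=\T$ for some $n$. Composing $f^{n+1}$ and $F-S_{n-1}$ with local inverses of $f^n$, we see that $f$ and $G_n$ extend across the whole circle. So $f$ is a finite Blaschke product and $G_n$ is holomorphic in a disc $D(0,R)$ with $R>1$. If $f$ is a monomial, (b) follows from Hadamard's Gap Theorem. Otherwise $f$ has a finite pole $p$, and we shall reach a contradiction.

By reflection, $f^j\to\infty$ uniformly on $\{|\zeta|\ge R\}$. So, given $R'>1$, the preimage of $D(0,R')$ under $f^j$ lies in $D(0,R)$ for all large $j$. In $\D$ we have
$$G_{n+j}\circ f^j=G_n-\sum_{i<j}a_{n+i}f^i.$$
Averaging the right hand side over the fibres of $f^j$ extends $G_{n+j}$ holomorphically to $D(0,R')$. Thus, for any $R'$, all the tails of large index are holomorphic in $D(0,R')$.

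Choose $R_0$ large and let $\Omega$ be the component of $\{|f|>R_0\}$ that contains $p$. Then $\Omega$ is bounded, and $f$ maps it properly onto $\{R_0<|w|\le\infty\}$ with no branching outside $p$. If $R'>R_0$ is large, $\Omega\subset D(0,R')$ and the annulus $\Omega\cap\{|f|<R'\}$ lies in the same component of $\{|\zeta|<R',\ |f(\zeta)|<R'\}$ as $\D$. For large $l$, the identity
$$G_{l+1}(f(\zeta))=G_l(\zeta)-a_l\zeta$$
therefore holds on this annulus. The right hand side is holomorphic in $\Omega$. Averaging it over the fibres of $f|_\Omega$ extends $G_{l+1}$ holomorphically to $\{R_0<|w|\le\infty\}$. By Liouville's Theorem $G_{l+1}$ is constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
Write $M_n=\|(f^n)'\|_\infty$ and $\eta_n=M_n^{-\alpha}$. On $\T$ we have $|f'|\ge\mu$ for some $\mu>1$. So $\eta_n$ decreases geometrically, and $\eta_n\le C\eta_{n+1}$.

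Assume that $|a_n|\le C\eta_n$. Then $F$ is continuous in $\overline\D$. Given an arc $J$, let $\ell_n=\int_J|(f^n)'|\,|d\xi|$. We have $\ell_{n+1}\ge\mu\ell_n$ and $\ell_n\le M_n|J|$. So the oscillation of $F$ on $J$ is at most
$$
\sum_n|a_n|\min\{2,\ell_n\}\le C|J|^\alpha\sum_n\ell_n^{-\alpha}\min\{2,\ell_n\}\le C|J|^\alpha.
$$
A function in the disc algebra which is $\alpha$-H\"older on $\T$ is $\alpha$-H\"older on $\overline\D$. Hence $F\in\operatorname{Lip}_\alpha(\overline\D)$.

Conversely, assume that $F\in\operatorname{Lip}_\alpha(\overline\D)$, and fix $R=e^{-h/2}$ with $h$ as in Section~\ref{s3}. Given $n$, take a branch $\Phi$ of order $n$ and a point $s_0$ on the imaginary axis such that $|(f^n)'|$ attains its maximum at $e^{\Phi(s_0)}$. Then $\Phi'(s_0)=1/M_n$. By Lemma~\ref{branch}(b), every $w$ with $|w|=R$ has a preimage $z$ under $f^n$ with $1-|z|\le C/M_n$. Lemma~\ref{test} gives
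$$
\Bigl|\Bigl(\frac{G_n(\zeta)}\zeta\Bigr)'(w)\Bigr|\le C\int_{\T}|\xi-z|^\alpha P(z,\xi)\,dm(\xi)\le C(1-|z|)^\alpha\le C\eta_n.
$$
By the maximum principle, $G_n(\zeta)=b_n\zeta+O(\eta_n)$ for $|\zeta|\le R$, where $b_n=G_n'(0)$. Substituting in \eqref{tails}, we get
$$
(b_n-a_n)\zeta-b_{n+1}f(\zeta)=O(\eta_n),\qquad|\zeta|\le R.
$$
The functions $\zeta$ and $f(\zeta)$ are linearly independent, so $|b_n-a_n|+|b_{n+1}|\le C\eta_n$. Therefore $|a_n|\le C(\eta_{n-1}+\eta_n)\le C\eta_n$.
\end{proof}

\section{Open problems}\label{s6}

Theorems~\ref{thmB} and~\ref{thmC} do not locate the exact range of validity of the two classical theorems.

\paragraph{Problem 1.} Describe the inner functions for which Abel's Theorem holds at every point, and those for which the High Indices Theorem does.

\vspace{0.2cm}

The function in Theorem~\ref{thmC}(b) has infinite angular derivative at the point $1$, and our construction depends on this.

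\paragraph{Problem 2.} Assume that every iterate of $f$ has a finite angular derivative at $\xi$ and that $F$ has a finite non-tangential limit there. Must $a_n$ tend to $0$?

\vspace{0.2cm}

When the coefficients are bounded, $F$ is a Bloch function, so radial limits suffice in Theorem~\ref{thmD}.

\paragraph{Problem 3.} Does Theorem~\ref{thmD} hold with radial limits for arbitrary coefficients?

\end{document}
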